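# A short proof of the convergence of balanced inverse iteration for the $p$-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobkov and Galimov introduced an inverse iteration that balances the Rayleigh quotients of the positive and negative parts of each iterate. They proved that it is well defined and approximates a higher Dirichlet eigenpair of the $p$-Laplacian. We give a short proof of both theorems using only test functions, basic Sobolev space theory and the maximum principle. The proof applies to every sign-changing initial function in $L^p$, which answers a question of theirs.

## 1. The result

Let $1<p<\infty$, and let $\Omega\subset\mathbb R^D$, $D\ge1$, be a connected open set of finite measure. Write $\|\cdot\|$ for the norm of $L^p=L^p(\Omega)$, and give $X=W_0^{1,p}(\Omega)$ the norm $\|\nabla\cdot\|$. Put $u^\pm=\max(\pm u,0)$ and, for $u\neq0$,
$$
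\tilde u=\frac{u}{\|u\|},\qquad R[u]=\frac{\|\nabla u\|^p}{\|u\|^p}.
$$
A *$\lambda$-eigenfunction* is a nonzero weak solution $e\in X$ of $-\Delta_pe=\lambda|e|^{p-2}e$. Eigenvalues greater than $\lambda_1=\inf R>0$ are called *higher*, and $\lambda_2$ is the least of them. We call $u\in X$ *balanced* if it changes sign and $R[u^+]=R[u^-]$.

Fix a continuous non-increasing function $\beta:[0,1]\to[0,1]$ with $\beta(0)=1$ and $\beta(1)=0$. It has a unique fixed point $\alpha^*$, and $0<\alpha^*<1$. Starting from $u_0$, the iteration of [BG] defines $u_{k+1}\in X$ by
$$
-\Delta_pu_{k+1}=\alpha_k(\tilde u_k^+)^{p-1}-\beta(\alpha_k)(\tilde u_k^-)^{p-1},\tag{1}
$$
where $\alpha_k\in(0,1)$ is any number for which $u_{k+1}$ is balanced.

In both theorems below, $u_0$ is an arbitrary sign-changing function in $L^p$, and the conclusions hold for every admissible choice of the numbers $\alpha_k$.

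**Theorem A (well-posedness and monotonicity).**

- **(a)** For every $k\ge0$ an admissible $\alpha_k$ exists, and $R[u_{k+1}]=R[u_{k+1}^+]=R[u_{k+1}^-]$.
- **(b)** For $k\ge1$, we have $\lambda_2\le R[u_{k+1}]\le R[u_k]$.
- **(c)** For $k\ge1$, we have $R[u_{k+1}]=R[u_k]$ if and only if $u_k$ is an eigenfunction.

**Theorem B (convergence).** Let $\mathcal U$ be the set of strong limit points of $(u_k)$ in $X$.

- **(I)** The sequence $(R[u_k])_{k\ge1}$ decreases to a higher eigenvalue $R^*$.
- **(II)** The set $\mathcal U$ is nonempty and consists of sign-changing $R^*$-eigenfunctions.
- **(III)** Every subsequence of $(u_k)$ has a further subsequence converging in $X$. If $u_{k_n}\to u$ in $X$, then $u_{k_n+i}\to u$ in $X$ for every $i\in\mathbb N$.
- **(IV)** $\operatorname{dist}_X(u_k,\mathcal U)\to0$.
- **(V)** $\alpha_k\to\alpha^*$ and $\beta(\alpha_k)\to\alpha^*$.
- **(VI)** The set $\mathcal U$ is connected, so it is a single point or has no isolated points. If $R^*$ is simple, the whole sequence $(u_k)$ converges in $X$.

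### Previous work

Inverse iteration for the first eigenvalue was developed by Biezuner, Ercole and Martins [BEM] and by Hynd and Lindgren [HL]. Ercole [E] proved an abstract convergence theorem for the iteration without balancing.

Theorems A and B are due to Bobkov and Galimov [BG, Theorems 3.1 and 3.2], under the additional hypotheses
$$
u_0\in L^\infty(\Omega),\qquad |\{u_0=0\}|=0,
$$
and with (VI) stated without connectedness. They ask whether the second hypothesis is necessary for the existence of $\alpha_k$ [BG, Remark 3.5]. To my knowledge, theirs is the only previous proof.

### What is new

The proof below is shorter, has fewer prerequisites, and removes both additional hypotheses. It makes the following replacements.

| Step | Proof in [BG] | Proof here |
|---|---|---|
| $\alpha_k$ exists | $L^\infty$ and $C^1$ regularity, Lou's theorem on level sets [L], monotonicity in $\alpha$, Faber–Krahn on nodal domains | Lemma 2 and two test functions |
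| Limits change sign | A minimax formula for $\lambda_2$ | Lemma 2 again |
| $\alpha_k\to\alpha^*$ | A lemma of Drábek and Robinson [DR] | The algebraic identity (5) |
| Size of the iterates | Three separate a priori bounds | Normalizing the right-hand side |

We keep from [BG] the plan of finding $\alpha_k$ by continuity and identifying limits through equality in Hölder's inequality. The latter idea also appears in [E]. Lemma 1 is known [HL, E, BG], and we include its proof. No result of these papers is assumed.

Theorem B and parts (a) and (b) of Theorem A are proved in Sections 2–4. Part (c) is not needed for convergence and is proved in Section 5.

## 2. Tools

Put $q=1/(p-1)$ and
$$
\langle Av,\psi\rangle=\int_\Omega|\nabla v|^{p-2}\nabla v\cdot\nabla\psi,\qquad Jf=|f|^{p-2}f,\qquad E_\lambda v=Av-\lambda Jv .
$$
For $f\in L^p$, let $Tf\in X$ be the unique solution of $A(Tf)=Jf$. Then $T(cf)=cTf$ for $c\in\mathbb R$, and $Tf\ne0$ if $f\ne0$. A $\lambda$-eigenfunction $e$ satisfies $R[e]=\lambda$ and $Te=\lambda^{-q}e$. With
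$$
S_tu=t^q\,u^+-\beta(t)^q\,u^-,
$$
the iteration (1) reads
$$
u_{k+1}=Tf_k,\qquad f_k=S_{\alpha_k}\tilde u_k .
$$

We use four textbook facts. For (F2) and (F4), see [HKM, Chapters 1 and 3].

- **(F1)** The embedding $X\subset L^p$ is compact, and $\|z\|\le C\,|\{z\ne0\}|^{1/D}\|\nabla z\|$ for $z\in X$.
- **(F2)** The maps $v\mapsto v^\pm$ are continuous on $X$, and $\nabla v^\pm=\pm\mathbf 1_{\{\pm v>0\}}\nabla v$. In particular, $\nabla v=0$ a.e. on $\{v=0\}$.
- **(F3)** The map $T:L^p\to X$ is continuous.
- **(F4)** If $f\le g$, then $Tf\le Tg$. If $f\ge0$ and $f\ne0$, then $Tf>0$ a.e.

For completeness, here is the usual proof of (F3). Since $J:L^p\to L^{p'}$ is continuous, it suffices to show that $Av_n\to Av$ in $X^*$ implies $v_n\to v$. The identity $\|Av\|_{X^*}=\|\nabla v\|^{p-1}$ gives $\|\nabla v_n\|\to\|\nabla v\|$, and then $\langle Av,v_n+v\rangle\to2\|\nabla v\|^p$. Hence $\|\nabla(v_n+v)\|\to2\|\nabla v\|$, and uniform convexity gives $v_n\to v$.

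By (F4), **an eigenfunction of one sign is nonzero a.e.** In particular, the positive part of a sign-changing function is never an eigenfunction.

By (F2), the following hold for $v,\psi\in X$, $a,b\ge0$ and every $\lambda$, including the case $E_0=A$:
$$
\langle E_\lambda v,\psi\rangle=0\quad\text{if } v\psi=0 \text{ a.e.},\tag{2}
$$
$$
E_\lambda(av^+-bv^-)=a^{p-1}E_\lambda(v^+)-b^{p-1}E_\lambda(v^-).\tag{3}
$$
Also, if $v$ changes sign, then
$$
R[v]=\theta R[v^+]+(1-\theta)R[v^-],\qquad \theta=\|v^+\|^p/\|v\|^p\in(0,1).\tag{4}
$$

**Lemma 1.** *If $f\in X\setminus\{0\}$, then $R[Tf]\le R[f]$, with equality only if $f$ is an eigenfunction.*

*Proof.* Let $v=Tf$. Testing $Av=Jf$ with $v$ and with $f$ gives
$$
\|\nabla v\|^p=\int_\Omega (Jf)\,v\le\|f\|^{p-1}\|v\|,\qquad \|f\|^p=\langle Av,f\rangle\le\|\nabla v\|^{p-1}\|\nabla f\|.
$$
Therefore
$$
\frac{\|\nabla v\|}{\|v\|}\le\frac{\|f\|^{p-1}}{\|\nabla v\|^{p-1}}\le\frac{\|\nabla f\|}{\|f\|}.
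$$
Equality in the first use of Hölder's inequality forces $v=cf$ with $c>0$, and then $Af=c^{1-p}Jf$. ∎

**Lemma 2.** *Let $v_n\in X$ converge in $L^p$ to a function $v\le0$. Suppose that $v_n^+\ne0$ and that $R[v_n^+]$ is bounded. Then a subsequence of $w_n=v_n^+/\|v_n^+\|$ converges in $L^p$ and a.e. to some $w\in X$ with*
$$
w\ge0,\qquad \|w\|=1,\qquad vw=0.
$$
*In particular, $v$ vanishes on a set of positive measure.*

*Proof.* The sequence $(w_n)$ is bounded in $X$. Apply (F1) and pass to the limit in $v_n^-w_n=0$. ∎

**Lemma 3.** *Let $e$ be a sign-changing $\lambda$-eigenfunction, and let $a,b\ge0$. Then*
$$
E_\lambda(ae^+-be^-)=(a^{p-1}-b^{p-1})E_\lambda(e^+)=(a^{p-1}-b^{p-1})E_\lambda(e^-),\tag{5}
$$
*and this vanishes only if $a=b$.*

*Proof.* By (3), the equation $E_\lambda e=0$ says that $E_\lambda(e^+)=E_\lambda(e^-)$. Using (3) again gives (5). Finally, $E_\lambda(e^+)\ne0$ because $e^+$ is not an eigenfunction. ∎

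## 3. Existence of the balancing coefficient

By induction and (4), Theorem A(a) follows from the next statement.

**Proposition.** *If $u\in L^p$ changes sign, then $TS_tu$ is balanced for some $t\in(0,1)$.*

*Proof.* The curve $\gamma(t)=TS_tu$, $0\le t\le1$, is continuous in $X\setminus\{0\}$. By (F4), $\gamma(0)<0<\gamma(1)$ a.e. Define
$$
I_\pm=\{t\in[0,1]:\ \gamma(t)^\pm\ne0\ \text{ and }\ R[\gamma(t)^\pm]\le R[\gamma(t)]\}.
$$
Then $0\in I_-\setminus I_+$ and $1\in I_+\setminus I_-$. By (4), the two sets cover $[0,1]$, and $\gamma(t)$ is balanced at every common point. Since $[0,1]$ is connected, it suffices to show that both sets are closed. We treat $I_+$. For $I_-$, reverse the signs and exchange the roles of the coefficients $t$ and $\beta(t)$.

Let $t_n\in I_+$ tend to $t$, and put $v_n=\gamma(t_n)$ and $v=\gamma(t)$. If $v^+\ne0$, then $t\in I_+$ by continuity. So suppose that $v\le0$. Since $R[v_n^+]\le R[v_n]\to R[v]$, Lemma 2 applies. Pass to the subsequence $w_n\to w$ that it provides. Two test functions will give a contradiction.

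*First test function.* Since $v$ vanishes on a set of positive measure, we have $t>0$. Since $vw=0$, formula (2) gives
$$
\int_\Omega (JS_tu)\,w\psi=\langle Av,w\psi\rangle=0\qquad\text{for all }\psi\in C_c^\infty(\Omega).
$$
Thus $(JS_tu)\,w=0$ a.e. As $t>0$, it follows that $u^+w=0$ a.e.

*Second test function.* Let $z_n=\min(w_n,2w)\in X$. Then $z_n\ge0$, $v_n^-z_n=0$ and $u^+z_n=0$. By (2) and (3),
$$
\|v_n^+\|^{p-1}\langle Aw_n,z_n\rangle=\langle Av_n,z_n\rangle=-\beta(t_n)\int_\Omega(u^-)^{p-1}z_n\le0 .
$$
We have $\nabla z_n=2\nabla w$ on $G_n=\{w_n>2w\}$ and $\nabla z_n=\nabla w_n$ elsewhere. With $\delta_n=\|2\nabla w\|_{L^p(G_n)}$, this yields
$$
\|\nabla z_n\|^p\le\langle Az_n-Aw_n,z_n\rangle\le\delta_n^p+\|\nabla w_n\|^{p-1}\delta_n .
$$
Now $\mathbf 1_{G_n}\to0$ a.e. on $\{w>0\}$, while $\nabla w=0$ a.e. on $\{w=0\}$. So $\delta_n\to0$ by dominated convergence. Since $\|\nabla w_n\|$ is bounded, $z_n\to0$ in $X$. But $z_n\to\min(w,2w)=w\ne0$ in $L^p$, a contradiction. ∎

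## 4. Convergence

We prove Theorem B and Theorem A(b). Since $u_{k+1}=Tf_k$ changes sign, so does $f_k$, by (F4). For $k\ge1$, the functions $f_k^\pm$ are thus positive multiples of the two parts of the balanced function $u_k$. By Lemma 1 and (4),
$$
R[u_{k+1}]\le R[f_k]=R[u_k].\tag{6}
$$
Hence $R[u_k]$ decreases to a limit $R^*\ge\lambda_1$.

**Step 1.** *Every increasing sequence of indices has a subsequence along which $\tilde f_k\to e$ in $L^p$ and $\tilde u_{k+1}\to e$ in $X$, where $e$ is a sign-changing $R^*$-eigenfunction.*

By (6), $\|\nabla\tilde f_k\|^p\to R^*$. So along a subsequence, $\tilde f_k\to e$ weakly in $X$ and strongly in $L^p$, with $\|e\|=1$ and $R[e]\le R^*$. By (F3), $T\tilde f_k\to Te\ne0$ in $X$. As $T\tilde f_k$ is a positive multiple of $u_{k+1}$,
$$
R[Te]=R^*\ge R[e].
$$
By Lemma 1, $e$ is an $R^*$-eigenfunction. Hence $\tilde u_{k+1}\to Te/\|Te\|=e$ in $X$.

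If $e$ had one sign, it would be nonzero a.e. This contradicts Lemma 2 applied to $\tilde u_{k+1}$ or $-\tilde u_{k+1}$, because $R[u_{k+1}^\pm]\le R[u_1]$.

**Step 2.** *We have $\alpha_k\to\alpha^*$ and $\|u_k\|\to c:=(\alpha^*/R^*)^q$. Every increasing sequence of indices has a subsequence along which $u_k$ and $u_{k+1}$ converge in $X$ to the same sign-changing $R^*$-eigenfunction.*

Given a sequence of indices $k$, apply Step 1 first to the indices $k-1$ and then to the indices $k$. Along a subsequence,
$$
\tilde u_k\to e\ \text{ in }X,\qquad \tilde f_k\to e'\ \text{ in }L^p,\qquad \alpha_k\to\alpha\in[0,1],
$$
where $e$ and $e'$ are sign-changing $R^*$-eigenfunctions. Then $f_k\to S_\alpha e$ in $L^p$, so $S_\alpha e=\|S_\alpha e\|\,e'$ and $E_{R^*}(S_\alpha e)=0$. Lemma 3 gives $\alpha=\beta(\alpha)$, that is, $\alpha=\alpha^*$. Consequently
$$
u_{k+1}=Tf_k\to(\alpha^*)^q\,Te=ce\quad\text{in }X.
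$$
The sequence of indices was arbitrary, so $\alpha_k\to\alpha^*$ and $\|u_k\|\to c$ along the full sequence. Along our subsequence we therefore also have $u_k=\|u_k\|\tilde u_k\to ce$ in $X$.

**Step 3: conclusion.** Take $e$ from Step 1. Testing its equation with $e^+$ gives $R[e^+]=R^*$. Since $e^+$ is not an eigenfunction, Lemma 1 gives $\lambda_1\le R[T(e^+)]<R^*$. This proves (I). In particular $R^*\ge\lambda_2$, which together with (6) proves Theorem A(b).

Step 2 gives (II) and (V). It also shows that $(u_k)_{k\ge1}$ is precompact in $X$ and that $u_{k+1}-u_k\to0$ in $X$. These two properties give (III) and (IV).

They also give (VI), by a classical argument (see [O]). Suppose the compact set $\mathcal U$ splits into two nonempty compact sets at distance $3d>0$. For large $k$, we have $\operatorname{dist}_X(u_k,\mathcal U)<d$ and $\|\nabla(u_{k+1}-u_k)\|<d$. The sequence then stays within distance $d$ of one of the two sets, so the other contains no limit point. This contradiction shows that $\mathcal U$ is connected.

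If $R^*$ is simple, then $\mathcal U$ has at most two points, because all its elements have $L^p$-norm $c$. Being connected, it is a single point, and $(u_k)$ converges by (IV). ∎

## 5. The case of equality

It remains to prove Theorem A(c). In [BG] this is read off from the equality case of Lemma 1. That case concerns $f_k$ rather than $u_k$, so we supply the passage between the two.

The next lemma uses the argument of de Figueiredo and Gossez [FG] that a solution vanishes to infinite order at density points of its zero set. See [HT] for the $p$-Laplacian.

**Lemma 4.** *Let $u\in X$ and $\lambda>0$. If $g=E_\lambda u$ belongs to $L^{p'}(\Omega)$ and $gu=0$ a.e., then $g=0$.*

*Proof.* It suffices to show that $g(x)=0$ whenever $x\in\Omega$ is a Lebesgue point of $g$ and a density point of $\{u=0\}$. For small $r$, put $B_r=B(x,r)$ and $m(r)=\|u\|_{L^p(B_r)}$. Choose $\eta\in C_c^\infty(B_r)$ with $0\le\eta\le1$, $\eta=1$ on $B_{r/2}$ and $|\nabla\eta|\le4/r$.

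Testing with $\eta^pu$ and using $gu=0$ gives
$$
\|\eta\nabla u\|^p\le p\,\|\eta\nabla u\|^{p-1}\|u\nabla\eta\|+\lambda\|\eta u\|^p .
$$
By Young's inequality, $\|\nabla(\eta u)\|\le Cm(r)/r$. Then (F1) yields
$$
m(r/2)\le\|\eta u\|\le C\,\frac{|B_r\cap\{u\ne0\}|^{1/D}}{r}\,m(r)=o(1)\,m(r)\qquad(r\to0).
$$
Iterating, we get $m(r)=O(r^N)$ for every $N$. The same holds for $\|\nabla u\|_{L^p(B_r)}\le Cm(2r)/r$. Hence $\int g\eta=\langle E_\lambda u,\eta\rangle=o(r^D)$.

On the other hand, $\int g\eta=g(x)\int\eta+o(r^D)$ and $\int\eta\ge|B_{r/2}|$. So $g(x)=0$. ∎

*Proof of Theorem A(c).* Fix $k\ge1$, and write $u=u_k$ and $\lambda=R[u]$.

Suppose that $R[u_{k+1}]=\lambda$. By (6) and Lemma 1, $f_k$ is a $\lambda$-eigenfunction. We have $u=af_k^+-bf_k^-$ with $a,b>0$, and
$$
g:=E_\lambda u=Jf_{k-1}-\lambda Ju\in L^{p'}(\Omega).
$$
By (5), $g$ is a multiple of both $E_\lambda(f_k^+)$ and $E_\lambda(f_k^-)$. So (2) gives $\int gu^-\psi=\int gu^+\psi=0$ for all $\psi\in C_c^\infty(\Omega)$. Thus $gu=0$ a.e. By Lemma 4, $g=0$, so $u$ is an eigenfunction.

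Conversely, suppose that $u$ is an eigenfunction. The iterate $u_{k+1}$ is a positive multiple of $v=\lambda^qT(su^+-u^-)$ for some $s>0$. Replacing $u$ and $u_{k+1}$ by their negatives replaces $s$ by $1/s$, so we may assume $s\ge1$. By (F4), $v\ge\lambda^qTu=u$, and hence $v^-\le u^-$. Testing the equation for $v$ with $-v^-$ gives
$$
\|\nabla v^-\|^p=\lambda\int_\Omega(u^-)^{p-1}v^-\ge\lambda\|v^-\|^p .
$$
Since $v$ is balanced, $R[u_{k+1}]=R[v^-]\ge\lambda$. The reverse inequality is (6). ∎
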